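\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm*}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Decoding character values]{Decoding character values of polynomials\\ up to half the distance}
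\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a squarefree polynomial of degree at most $d$ over $\F_q$ from a corrupted table of the quadratic characters of its values. For $d=o(\sqrt q)$, Kopparty solved this problem in polynomial time when the proportion of errors is less than $1/8$. We raise this proportion to $1/4$, which is best possible. Over prime fields our algorithm corrects $q/4-(d+2)\sqrt q/2$ errors. This is half the distance guaranteed by the Weil bound, up to a term $O(\sqrt q)$ independent of $d$.

Over prime fields we reach the same radius for multiplicative characters of every order. The proof rests on a duality for jets, which shows that the useful solutions of a linear system of Stepanov type outnumber the misleading ones. The polynomial is then found by a majority vote.
\end{abstract}

\maketitle
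\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the words of Claude Shannon \cite{Shannon}, ``The fundamental problem of communication is that of reproducing at one point either exactly or approximately a message selected at another point''. A bound on the distance of a code says when the message is determined by what was received, but it need not say how to find it. This paper concerns a family of codes whose distance is governed by the Weil bound for character sums, and for which the second question has proved much harder than the first.

Let $q$ be an odd prime power and let $\chi:\F_q\to\{0,\pm1\}$ be the quadratic character. A monic squarefree polynomial $g\in\F_q[X]$ of degree at most $d$ is encoded by the function $\chi\circ g$ on $\F_q$. Write $\dist$ for the number of points at which two functions differ. If $g_1\neq g_2$ are two such polynomials, then Weil's theorem \cite{Weil}, \cite[Theorem 5.41]{LN} gives $|\sum_\alpha\chi(g_1g_2(\alpha))|\le(2d-1)\sqrt q$. Since $g_1g_2$ has at most $2d$ roots, it follows for $2d\le \sqrt q$ that
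\begin{equation}\label{eq:weil}
\dist(\chi\circ g_1,\chi\circ g_2)\ \ge\ \frac q2-d\sqrt q .
\end{equation}
Thus $g$ is determined by any word with fewer than $q/4-d\sqrt q/2$ errors. The constant $1/4$ cannot be increased, as the codewords of $X$ and $X+1$ are at distance $(q+3)/2$.

Recovering a polynomial from character values is a problem which goes back to Damg\aa rd's work on Legendre sequences \cite{Damgard}. Over prime fields it was studied by Russell and Shparlinski \cite{RS}, whose classical algorithm takes time exponential in $d$. The first algorithm running in time polynomial in $q$ for growing $d$, even without errors, is due to Kopparty. He showed in \cite[Theorem 3.1]{Kopparty} that $g$ can be recovered from $(1/8-\varepsilon)q$ errors when $d\le\varepsilon\sqrt q/16$. His methods have since been applied to quadratic residue codes by Gaborit and Lebacque \cite{GL}. To our knowledge no polynomial time algorithm was known for error rates between $1/8$ and $1/4$. Our first result closes this gap.

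\begin{introthm*}[Theorem \ref{thm:quadratic}]
There is a deterministic algorithm, running in time polynomial in $q$, which given $d\geq 1$ and $r:\F_q\to\{0,\pm1\}$ finds the monic squarefree polynomial $g$ of degree at most $d$ with
\[
\dist(r,\chi\circ g)\le \frac q4-\frac{d+2}{2}\sqrt q-d^2,
\]
if there is one. When $q$ is prime the term $d^2$ may be omitted.
\end{introthm*}

In particular, for $0<\varepsilon<1/4$ one can correct $(1/4-\varepsilon)q$ errors whenever $1\le d\le\varepsilon\sqrt q/2$. For prime $q$ the radius differs from half of the bound \eqref{eq:weil} by exactly $\sqrt q$.

Since $\chi(g(\alpha))=g(\alpha)^{(q-1)/2}$, the codeword of $g$ is the table of values of a polynomial with large degree but few distinct roots. Over prime fields this is the only property we need.

\begin{introthm*}[Theorem \ref{thm:prime} and Corollary \ref{cor:order}]
Let $q$ be an odd prime. There is a deterministic algorithm, running in time polynomial in $q$, which given $d\ge1$ and $r:\F_q\to\F_q$ finds every nonzero $G\in\F_q[X]$ that has at most $d$ distinct roots in $\Fb_q$, each of multiplicity less than $q-1$, and satisfies
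\[
\dist(r,G)\le \frac q4-\frac{d+2}{2}\sqrt q .
\]
Consequently, for a multiplicative character of any order $m$, a monic $m$th power free polynomial with at most $d$ distinct roots can be recovered from its character values with this many errors.
\end{introthm*}

Kopparty's algorithm combines Stepanov's method \cite{Stepanov} with the Berlekamp--Welch decoder \cite{WB}. We use a variant of his linear system, and we take from \cite{Kopparty} the idea of locating errors with \emph{pseudopolynomials}, that is, polynomials whose digits in base $X^q-X$ have small degree. These ingredients are set up in Section~\ref{s:jets}.

The difference is that we make no attempt to prove that every solution of the system carries correct information. In Section~\ref{s:solutions} we show instead, by duality, that any room for misleading solutions is matched by an equal gain in genuine ones. In Section~\ref{s:voting} we turn this comparison into a vote, held among initial forms at a point $\beta$, for the multiplicity of $\beta$ as a root. The principle of reaching half the distance by a majority vote is due to Feng and Rao \cite{FR} and Duursma \cite{Duursma} for linear algebraic-geometric codes, where the vote is on an unknown syndrome; a related dimension count appears in work of Ehrhard \cite{Ehrhard}. The algorithms are assembled in Section~\ref{s:algorithms}.

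In Section~\ref{s:zeros} we answer two questions of Kopparty on the number of zeros of high multiplicity of a pseudopolynomial. Some problems which remain open are collected in Section~\ref{s:open}.

\section{Jets of polynomials over a finite field}\label{s:jets}

Throughout the paper $\F=\F_q$ has odd order and $\Fb$ is its algebraic closure. The purpose of this section is to describe the jets along $\F$ of a polynomial with few distinct roots.

\subsection{Parameters}
Both theorems of the introduction are vacuous unless $d+2\le\sqrt q/2$, so we assume this inequality, together with $d\ge1$, until the end of Section~\ref{s:algorithms}. Fix an integer $M\equiv d+1\pmod 2$ with $|M-\sqrt q|\le1$ and put
\[
k=\frac{q-1}{2},\qquad c=\frac{M-d-1}{2},\qquad N=kc-\frac{dM^2}{4},\qquad \tau=\frac q4-\frac{d+1}{2}\sqrt q .
\]

\begin{lem}\label{lem:parameters}
We have $c\ge1$, $M\le k$, $d(M-1)<k$ and $M\tau<N$.
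\end{lem}
\begin{proof}
The first claim follows from $M\ge\sqrt q-1\ge 2d+3$, the second from $q\ge36$, and the third from $d(M-1)\le d\sqrt q\le q/2-2\sqrt q$. The inequality $(M-\sqrt q)^2\le1$ can be rewritten as $(q-1)/M+M\le2\sqrt q$. Hence
\[
\frac NM=\frac{q-1+M}{4}-\frac{d+1}{4}\left(\frac{q-1}{M}+M\right)>\frac q4-\frac{d+1}{2}\sqrt q . \qedhere
\]
\end{proof}

\subsection{Duality for jets}
Set $\Lambda=X^q-X$. The ring of jets along $\F$ is
\[
J=\F[X]/(\Lambda^M)=\prod_{\alpha\in\F}J_\alpha,\qquad J_\alpha=\F[X]/\big((X-\alpha)^M\big).
\]
For $T\subseteq\F$ we write $J_T=\prod_{\alpha\in T}J_\alpha$, a subspace of $J$ of dimension $M|T|$. The \emph{remainder} of $f\in J$ is its representative of degree less than $Mq$. Let $\lambda(f)$ be the coefficient of $X^{Mq-1}$ in the remainder of $f$.

\begin{lem}\label{lem:pairing}
For each $T\subseteq \F$ the pairing $(f,f')\mapsto\lambda(ff')$ is perfect on $J_T$.
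\end{lem}
\begin{proof}
If the remainder of $f\neq0$ has degree $n$, then $\lambda(fX^{Mq-1-n})\neq0$. So the pairing is perfect on $J$. The factors $J_\alpha$ are mutually orthogonal, and the claim follows.
\end{proof}

We parametrize jets by the ring $R=\F[x,y]/(y^M)$. Elements of $R$, and of the larger ring $\F(x)[y]/(y^M)$, are always identified with their representatives of degree less than $M$ in $y$. For $A\in R$ put $\overline A=A(X,\Lambda)$. Reducing modulo $\Lambda^M$ turns $A\mapsto\overline A$ into a ring homomorphism $R\to J$. The polynomials $X^i\Lambda^j$ with $i<q$ have distinct degrees $i+qj$, so
\begin{equation}\label{eq:degree}
q\deg_yA\ \le\ \deg\overline A\ \le\ q\deg_yA+\deg_xA\qquad\text{if }A\ne0\text{ and }\deg_xA<q.
\end{equation}

\subsection{Polynomials with few distinct roots}

\begin{defn}
A monic polynomial $G\in\F[X]$ is {\bf admissible} if it has at most $d$ distinct roots in $\Fb$, each of multiplicity at most $q-2$. We write $e_\beta\ge 0$ for the multiplicity of $\beta\in\Fb$ as a root of $G$, and $h$ for the product of the distinct monic irreducible factors of $G$. The {\bf dual} of $G$ is
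\[
G^*=h^{q-1}/G.
\]
\end{defn}

The dual is admissible with the same roots, $G^{**}=G$, and $G^*(\alpha)=G(\alpha)^{-1}$ for every $\alpha\in\F$ which is not a root. To an admissible $G$ we attach the unit
\begin{equation}\label{eq:gamma}
\gamma_G=\frac{G(x)}{G(x+y)}=\prod_{\beta}\left(1+\frac{y}{x-\beta}\right)^{-e_\beta}\ \in\ \F(x)[y]/(y^M).
\end{equation}
Below, the degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{lem}\label{lem:gamma}
Let $G$ be admissible.
\begin{enumerate}
\item The coefficient of $y^l$ in $\gamma_G$ has denominator dividing $h(x)^l$ and degree at most $0$.
\item If $\alpha\in\F$ is not a root of $G$, then $R\to J_\alpha$ extends to $R[1/h(x)]$ and sends $\gamma_G$ to $G(X)/G(\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows by expanding the product in \eqref{eq:gamma}. For (2), note that $h(X)$ is a unit of $J_\alpha$. The element $x+y$ is sent to $X^q=\alpha+(X-\alpha)^q$, which equals $\alpha$ in $J_\alpha$ because $M\le q$. Now apply the map to the identity $\gamma_G\,G(x+y)=G(x)$.
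\end{proof}

\begin{ex}\label{ex:quadratic}
If $g$ is monic and squarefree of degree at most $d$, then $G=g^k$ is admissible, its table of values is $\chi\circ g$, and $G^*=G$. Since $g(x+y)^q\equiv g(x)^q \pmod{y^M}$, we have $\gamma_G^2=g(x+y)/g(x)$.
\end{ex}

\begin{defn}
The space of {\bf multipliers} of an admissible polynomial $G$ is
\[
\cE(G)=\{E\in R:\ \deg_xE<k,\ \deg_yE<c,\ \gamma_GE\in R\}.
\]
\end{defn}

By Lemma~\ref{lem:gamma} (1), every $E\in\cE(G)$ satisfies $\deg_x(\gamma_GE)<k$. The next lemma shows that clearing the poles of $\gamma_G$ is not expensive.

\begin{lem}\label{lem:multipliers}
If $G$ is admissible, then $\dim\cE(G)\ge N$.
\end{lem}
\begin{proof}
We may extend scalars to $\Fb$. The degree conditions define a space of dimension $kc$. It suffices to show, for each root $\beta$ of $G$, that the linear map sending $E$ to the polar part of $\gamma_GE$ at $x=\beta$ has rank at most $M^2/4$.

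Put $t=x-\beta$ and $n=\lfloor M/2\rfloor$. The polynomials $E$ which lie in $(t,y)^n$ form a subspace of codimension at most $\binom{n+1}{2}$. By Lemma~\ref{lem:gamma} (1), for such $E$ every monomial $t^iy^l$ in the Laurent expansion of $\gamma_GE$ has $i+l\ge n$. There are $\binom{M-n}{2}$ such monomials with $i<0$ and $l<M$. Hence the rank is at most
\[
\binom{n+1}{2}+\binom{M-n}{2}=\left\lfloor\frac{M^2}{4}\right\rfloor . \qedhere
\]
\end{proof}

\section{Solution spaces from received words}\label{s:solutions}

By a \emph{word} we mean a function $r:\F\to\F\setminus\{0\}$. We regard it as the unit of $J$ whose component in $J_\alpha$ is the constant $r(\alpha)$. Received functions which take the value $0$ are dealt with in Remark~\ref{rem:zeros}.

\begin{defn}
Given a word $r$ and an integer $D\ge0$, the {\bf solution space} $\cS(r,D)$ consists of all $V\in R$ with $\deg_xV<k$ such that the remainder of $r\overline V\in J$ has degree less than $D+(c-1)q+k$.
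\end{defn}

This space can be computed from $r$ and $D$ by linear algebra. In the rest of this section and in the next we fix an admissible polynomial $G$ and a word $r$, and put
\[
\cS=\cS(r,\deg G),\qquad T=T(G,r)=\{\alpha\in\F: r(\alpha)\ne G(\alpha)\}.
\]
The set $T$ contains the roots of $G$ in $\F$, and $T(G^*,r^{-1})=T$.

\subsection{Genuine solutions and duality}

\begin{defn}
The {\bf error map} of the pair $(G,r)$ is
\[
\delta_{G,r}:\cE(G)\to J,\qquad E\mapsto r^{-1}G\overline E-\overline{\gamma_GE}.
\]
We denote its rank by $\kappa(G,r)$.
\end{defn}

By Lemma~\ref{lem:gamma} (2), the image of $\delta_{G,r}$ lies in $J_T$. We have little control over its rank, and the point of the following result is that none is needed. A drop in rank weakens the bound in part (2) for one of the pairs $(G,r)$, $(G^*,r^{-1})$ exactly as much as it strengthens the bound in part (1) for the other.

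\begin{thm}\label{thm:duality}
Set $\cG=\gamma_G\cdot\ker\delta_{G,r}$, and let $\cS_0$ be the space of all $V\in\cS$ for which $\overline V$ has component $0$ in $J_T$. Then
\begin{enumerate}
\item $\cG\subseteq\cS$ and $\dim\cG\ge N-\kappa(G,r)$,
\item $\dim\cS/\cS_0\le M|T|-\kappa(G^*,r^{-1})$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $E\in\ker\delta_{G,r}$ and $V=\gamma_GE$, then $\deg_xV<k$ and $r\overline V=G\overline E$ in $J$. The polynomial $G\overline E$ has degree less than $\deg G+(c-1)q+k$, so $V\in\cS$. Since $\gamma_G$ is a unit, the dimension bound follows from Lemma~\ref{lem:multipliers}.

(2) Let $V\in\cS$, let $F$ be the remainder of $r\overline V$, and let $E\in\cE(G^*)$. In $J$ we have
\[
\overline V\cdot\delta_{G^*,r^{-1}}(E)=FG^*\overline E-\overline{V\cdot\gamma_{G^*}E}.
\]
As $\deg G+\deg G^*\le d(q-1)$, the first term on the right has degree at most
\[
d(q-1)+2\big((c-1)q+k-1\big)<(d+2c-1)q<Mq-1.
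\]
The element $V\cdot\gamma_{G^*}E$ of $R$ has degree at most $2k-2=q-3$ in $x$, so by \eqref{eq:degree} the second term has degree at most $Mq-3$. Therefore $\lambda$ vanishes on both terms.

It follows that the component of $\overline V$ in $J_T$ is orthogonal to the image of $\delta_{G^*,r^{-1}}$, which is a subspace of $J_T$. By Lemma~\ref{lem:pairing}, these components span a space of dimension at most $M|T|-\kappa(G^*,r^{-1})$.
\end{proof}

\subsection{Solutions which vanish at the errors}
We next show that the elements of $\cS_0$ have nearly the same shape as those of $\cG$.

\begin{prop}\label{prop:structure}
Let $V\in\cS_0$, let $F$ be the remainder of $r\overline V$, and put $B=\gamma_{G^*}V$ in $\F(x)[y]/(y^M)$. Then
\[
\deg_yB<c+\deg h\qquad\text{and}\qquad B(X,\Lambda)=FG^*\ \text{ in }\F(X).
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:gamma} (1) we have $h(x)^{M-1}\gamma_{G^*}\in R$. Thus $A=h(x)^{M-1}B$ is a multiple of $V$ in $R$, and $\deg_xA<k+d(M-1)<q$. We claim that
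\begin{equation}\label{eq:structure}
\overline A=h^{M-1}FG^*
\end{equation}
holds in each $J_\alpha$. For $\alpha\in T$ both sides are zero, since $\overline V$ and $F$ are. For $\alpha\notin T$, Lemma~\ref{lem:gamma} (2) shows that $\gamma_{G^*}$ maps to $G^*/G^*(\alpha)=r(\alpha)G^*$, and $r(\alpha)\overline V=F$. This proves the claim.

So \eqref{eq:structure} holds modulo $\Lambda^M$. Its left side has degree less than $Mq$, and its right side has degree at most
\[
d(M-1)+(q-1)\deg h+(c-1)q+k-1<(c+\deg h)q\le Mq.
\]
Hence \eqref{eq:structure} is an equality of polynomials. This gives the second assertion, and together with \eqref{eq:degree} it gives the first.
\end{proof}

In the quadratic case the excess $\deg h$ can be removed at a small cost in dimension. This is only needed when $q$ is not prime.

\begin{prop}\label{prop:quadratic}
Suppose $G=g^k$ as in Example~\ref{ex:quadratic}. There is a subspace $\cS_1\subseteq\cS_0$ of codimension at most $d^2M$, every element of which has the form $\gamma_GE$ with $E\in\F(x)[y]$ and $\deg_yE<c$.
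\end{prop}
\begin{proof}
Keep the notation of Proposition~\ref{prop:structure}, where now $G^*=G$ and $h=g$. Let $\cS_1$ consist of those $V\in\cS_0$ for which $B$ is divisible by $g(x+y)$ in $\F(x)[y]$. If $B=g(x+y)E'$, then $\deg_yE'<c$, and Example~\ref{ex:quadratic} gives $V=\gamma_G^{-1}B=\gamma_G\,g(x)E'$, as required.

It remains to bound the codimension. Frobenius permutes the roots of $g$, so $V\in\cS_1$ if and only if $B(X,\beta^q-X)=0$ for every root $\beta$ of $g$. Put $L=c+\deg g-1<M$. By Lemma~\ref{lem:gamma} (1), the coefficient of $y^l$ in $B$ has denominator dividing $g^l$ and degree less than $k$, and it vanishes for $l>L$. Thus $g(x)^LB$ is a polynomial, and
\[
b_\beta=g(X)^LB(X,\beta^q-X)\in\Fb[X]
\]
has degree at most $dL+k-1+L$. Since $\Lambda-(\beta^q-X)=(X-\beta)^q$, we have
\[
b_\beta\equiv g^LB(X,\Lambda)=g^{L+k}F\pmod{(X-\beta)^q}.
\]
As $L+k\le q$, it follows that $(X-\beta)^{L+k}$ divides $b_\beta$. So, as $V$ varies, $b_\beta$ stays in an $\Fb$-vector space of dimension at most $dL$. There are at most $d$ roots, and hence $\cS_1$ has codimension at most $d^2L\le d^2M$.
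\end{proof}

\section{Initial forms and majority voting}\label{s:voting}

The decoder knows $\cS$ but not its subspaces $\cG$ and $\cS_0$. In this section we define numbers which depend only on $\cS$ and which nevertheless detect the multiplicities $e_\beta$.

Let $\cA=\Fb[z]/(z^M)$ and $w=1+z$. Note that $w^q=1$ in $\cA$. For $\beta\in\Fb$, the substitution
\[
x=\beta+t,\qquad y=tz
\]
embeds $\Fb(x)[y]/(y^M)$ in the ring of Laurent series $\cA((t))$.

\begin{defn}
Let $U\subseteq R$ be a finite dimensional subspace. Its $n$th {\bf space of initial forms} at $\beta$ is the subspace $\ini_{\beta,n}(U)\subseteq\cA$ formed by the coefficients of $t^n$ in the elements of $(U\otimes\Fb)\cap t^n\cA[[t]]$.
\end{defn}

These spaces are the graded pieces of a filtration on $U\otimes\Fb$, so
\begin{equation}\label{eq:graded}
\sum_{n\ge0}\dim\ini_{\beta,n}(U)=\dim U.
\end{equation}

\begin{defn}
For $0\le e\le q-2$ put $H_e=\Span\{w^{i-e}:0\le i<c\}\subseteq\cA$. The number of {\bf votes} cast by $\cS$ for $e$ at $\beta$ is
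\[
v_\beta(e)=\sum_{n\ge0}\dim\big(\ini_{\beta,n}(\cS)\cap H_e\big).
\]
\end{defn}

\begin{lem}\label{lem:count}
Let $U\subseteq\cS$ and $H\subseteq\cA$ be subspaces with $\ini_{\beta,n}(U)\subseteq H$ for all $n$.
\begin{enumerate}
\item If $H=H_e$, then $v_\beta(e)\ge\dim U$.
\item If $H\cap H_e=0$, then $v_\beta(e)\le\dim\cS/U$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $\ini_{\beta,n}(U)$ and $\ini_{\beta,n}(\cS)\cap H_e$ are subspaces of $\ini_{\beta,n}(\cS)$. In case (1) the first is contained in the second, and in case (2) they meet trivially. Sum over $n$ and use \eqref{eq:graded}.
\end{proof}

For an integer $n$, let $\|n\|$ denote the distance from $n$ to the nearest multiple of $q-1$. We can now show that the true multiplicity receives more votes than its competitors.

\begin{thm}\label{thm:vote}
Let $\beta\in\Fb$ be arbitrary.
\begin{enumerate}
\item Suppose that $q$ is prime, $|T|\le\tau$ and $\kappa(G,r)\le\kappa(G^*,r^{-1})$. Then
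\[
v_\beta(e)<v_\beta(e_\beta)\qquad\text{whenever }\|e-e_\beta\|\ge M.
\]
\item Suppose that $G=g^k$ as in Example~\ref{ex:quadratic}, so that $e_\beta\in\{0,k\}$, and that $r$ takes values in $\{\pm1\}$. If $|T|\le\tau-d^2$, or if $q$ is prime and $|T|\le\tau$, then
\[
v_\beta(k-e_\beta)<v_\beta(e_\beta).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Write $\kappa=\kappa(G,r)$. By \eqref{eq:gamma}, $\gamma_G$ is a unit of $\cA[[t]]$ with constant term $w^{-e_\beta}$. Moreover, if $E\in\Fb(x)[y]$ has degree less than $a$ in $y$, then each coefficient of $E$ in $\cA((t))$ lies in the span of $1,w,\dots,w^{a-1}$. Consequently the initial form of any element $\gamma_GE$ with $\deg_yE<c$ lies in $H_{e_\beta}$. Applying this to $\cG$, we obtain from Lemma~\ref{lem:count} (1) and Theorem~\ref{thm:duality} (1) that
\begin{equation}\label{eq:true}
v_\beta(e_\beta)\ge N-\kappa>M\tau-\kappa .
\end{equation}

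(1) The constant term of $\gamma_{G^*}$ is $w^{-(q-1-e_\beta)}=w^{e_\beta+1}$ if $\beta$ is a root of $G$, and it is $1$ otherwise. In both cases Proposition~\ref{prop:structure} shows that all initial forms of $\cS_0$ lie in
\[
H=\Span\{w^{j-e_\beta}:-1\le j<c+d\}.
\]
Suppose that $j-e_\beta\equiv i-e\pmod q$ with $-1\le j<c+d$ and $0\le i<c$. Then $e-e_\beta$ is at distance less than $M$ from a multiple of $q$. Since $|e-e_\beta|\le q-2$, this forces $\|e-e_\beta\|<M$.

Hence, if $\|e-e_\beta\|\ge M$, the exponents in the spanning sets of $H$ and $H_e$ are distinct modulo $q$. There are $(c+d+1)+c=M$ of them, so $H\cap H_e=0$ by Lemma~\ref{lem:vandermonde}. Now Lemma~\ref{lem:count} (2) and Theorem~\ref{thm:duality} (2) give
\[
v_\beta(e)\le\dim\cS/\cS_0\le M|T|-\kappa(G^*,r^{-1})\le M\tau-\kappa,
\]
and we conclude by \eqref{eq:true}.

(2) Here $(G^*,r^{-1})=(G,r)$. If $q$ is prime the claim is a case of (1), because $\|\pm k\|=k\ge M$. In general, the initial forms of the space $\cS_1$ of Proposition~\ref{prop:quadratic} lie in $H_{e_\beta}$, and $H_0\cap H_k=0$ by Lemma~\ref{lem:sqrt}. If $|T|\le\tau-d^2$ we deduce
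\[
v_\beta(k-e_\beta)\le\dim\cS/\cS_1\le M|T|-\kappa+d^2M\le M\tau-\kappa,
\]
and \eqref{eq:true} finishes the proof.
\end{proof}

\section{Decoding algorithms}\label{s:algorithms}

The roots of $G$ may lie in extensions of $\F$ of degree up to $d$, so we cannot hold a vote at every possible root. The next lemma provides a short list of candidates. Polynomial time always means deterministic time $q^{O(1)}$, with an absolute implied constant. We use the fact that polynomials over $\F$ can be factored deterministically in time polynomial in $q$ and the degree \cite{Berlekamp}.

\begin{lem}\label{lem:candidates}
Given a word $r$ and $0\le D\le dq$, one can compute in polynomial time a nonzero polynomial $\Pi\in\F[X]$ such that the function $v_\beta$ attached to $\cS(r,D)$ is the same for all $\beta\in\Fb$ with $\Pi(\beta)\ne0$. One can also compute in polynomial time the function $v_\beta$ at a root $\beta$ of each irreducible factor of $\Pi$.
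\end{lem}
\begin{proof}
Compute a basis of $\cS(r,D)$ and substitute $x=\xi+t$, $y=tz$, where $\xi$ is an indeterminate. The results have degree less than $k+M$ in $t$. For $\beta\in\Fb$ let $U_n$ be the space of elements of $\cS(r,D)\otimes\Fb$ divisible by $t^n$ at $\beta$, and let $U_{n,e}\subseteq U_n$ consist of those whose coefficient of $t^n$ lies in $H_e$. Then
\[
v_\beta(e)=\sum_{0\le n<k+M}\big(\dim U_{n,e}-\dim U_{n+1}\big).
\]
Since $H_e$ is defined over $\F$, each of these $O(q^2)$ spaces is the kernel at $\xi=\beta$ of an explicit matrix over $\F[\xi]$, of polynomial size and with entries of degree less than $k$. For each matrix, fraction-free Gaussian elimination produces a nonzero minor whose size is the rank over $\F(\xi)$; for a zero matrix we take the minor to be $1$. Let $\Pi$ be the product of these minors. If $\Pi(\beta)\neq0$, then no rank drops at $\xi=\beta$, which proves the first assertion. For the second, factor $\Pi$ and compute the ranks over $\F[\xi]/(\pi)$ for each irreducible factor $\pi$.
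\end{proof}

\begin{lem}\label{lem:detect}
Let $\Pi$ be the polynomial attached to $\cS(r,\deg G)$. Under the hypotheses of either part of Theorem~\ref{thm:vote}, every $\beta$ with $\|e_\beta\|\ge M$ is a root of $\Pi$.
\end{lem}
\begin{proof}
Choose $\beta_0\in\Fb$ which is not a root of $\Pi G$. Theorem~\ref{thm:vote} applied at $\beta_0$ gives $v_{\beta_0}(e_\beta)<v_{\beta_0}(0)$, and applied at $\beta$ it gives $v_\beta(0)<v_\beta(e_\beta)$. Hence $v_\beta\ne v_{\beta_0}$, and so $\Pi(\beta)=0$.
\end{proof}

\begin{rem}\label{rem:zeros}
If a received function takes the value $0$, we replace each such value by $1$. The result is a word, and the only new disagreements with $G$ occur at roots of $G$. Their number is at most $d\le\sqrt q/2$. Thus a function within distance $q/4-(d+2)\sqrt q/2$ of $G$ yields a word with $|T|\le\tau$, and likewise with $d^2$ subtracted from both bounds.
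\end{rem}

\subsection{The quadratic character}

\begin{thm}\label{thm:quadratic}
Given $r:\F\to\{0,\pm1\}$, there is at most one monic squarefree $g\in\F[X]$ of degree at most $d$ with
\[
\dist(r,\chi\circ g)\le\frac q4-\frac{d+2}{2}\sqrt q-d^2,
\]
and one can find it, or decide that there is none, in polynomial time. If $q$ is prime, the same holds without the term $d^2$.
\end{thm}
\begin{proof}
Uniqueness follows from \eqref{eq:weil}. Turn $r$ into a word as in Remark~\ref{rem:zeros}, and carry out the following steps for each $d'\in\{0,\dots,d\}$.
\begin{enumerate}
\item Compute $\cS(r,kd')$ and its polynomial $\Pi$.
\item Form the product of the distinct monic irreducible factors of $\Pi$ for which $v_\beta(k)>v_\beta(0)$ at a root $\beta$.
\item Return this product if it satisfies the conditions of the theorem with respect to the original input.
\end{enumerate}
By Lemma~\ref{lem:candidates} this takes polynomial time. Suppose that $g$ exists and $d'=\deg g$. Then the hypotheses of Theorem~\ref{thm:vote} (2) hold for $G=g^k$. Since $\|k\|\ge M$, Lemma~\ref{lem:detect} shows that $g$ divides $\Pi$. By Theorem~\ref{thm:vote} (2), we have $v_\beta(k)>v_\beta(0)$ exactly when $g(\beta)=0$. So step (2) produces $g$.
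\end{proof}

\subsection{Characters of arbitrary order over prime fields}
For a general admissible polynomial, a vote determines $e_\beta$ only up to an error less than $M$. We remove the ambiguity by voting on three powers of the received word.

\begin{thm}\label{thm:prime}
Let $q$ be prime. Given $r:\F\to\F$, one can find in polynomial time all polynomials $aG$, with $a\in\F\setminus\{0\}$ and $G$ admissible, such that
\[
\dist(r,aG)\le\frac q4-\frac{d+2}{2}\sqrt q .
\]
\end{thm}
\begin{proof}
By trying each $a$ and dividing $r$ by it, we may assume $a=1$. A candidate can be checked in polynomial time. So, by Remark~\ref{rem:zeros}, it suffices to compute from a word $r$ a list which contains every admissible $G$ with $|T(G,r)|\le\tau$.

Put $\theta=\lfloor(q-1)/(4M)\rfloor$. Since $M\le\sqrt q+1$, we have $\theta^2\ge2M$ once $q$ exceeds an absolute constant, and smaller $q$ are handled by exhaustive search. We claim that for an integer $n$
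\begin{equation}\label{eq:three}
\|\theta^in\|<2M\ \text{ for }i=0,1,2\qquad\Longrightarrow\qquad n\equiv0\pmod{q-1}.
\end{equation}
Indeed, we may assume $|n|<2M$. Then $|\theta n|\le(q-1)/2$, so $|\theta n|=\|\theta n\|<2M$. Repeating the argument gives $|\theta^2n|<2M\le\theta^2$, whence $n=0$.

Fix an admissible $G$ with $|T(G,r)|\le\tau$. For an integer $j$, let $G_j$ be the admissible polynomial in which each $\beta$ has as multiplicity the least nonnegative residue of $je_\beta$ modulo $q-1$. At a point of $\F$ which is not a root of $G$, every irreducible factor of $G$ takes a value in $\F\setminus\{0\}$, so $G_j$ and $G^j$ agree there. Hence $T(G_j,r^j)\subseteq T(G,r)$. Moreover $G_j^*=G_{-j}$. Therefore for each $i=0,1,2$ there is a choice of $j_i\in\{\theta^i,-\theta^i\}$ such that the pair $(G_{j_i},r^{j_i})$ satisfies all hypotheses of Theorem~\ref{thm:vote} (1).

The algorithm tries all choices of $j_i\in\{\pm\theta^i\}$ and $D_i\in\{0,\dots,dq\}$ for $i=0,1,2$. For each choice it does the following.
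\begin{enumerate}
\item Compute the spaces $\cS(r^{j_i},D_i)$ and their polynomials $\Pi_i$.
\item For each monic irreducible factor $\pi$ of $\Pi_0\Pi_1\Pi_2$ take a root $\beta$, and for each $i$ find a value $f_i$ which receives the most votes from $\cS(r^{j_i},D_i)$ at $\beta$.
\item Find $e(\pi)\in\{0,\dots,q-2\}$ with $\|j_ie(\pi)-f_i\|<M$ for $i=0,1,2$. If for some $\pi$ there is none, abandon this choice.
\item Add $\prod_\pi\pi^{e(\pi)}$ to the list.
\end{enumerate}
This takes polynomial time. Consider the choice in which the $j_i$ are as in the previous paragraph and $D_i=\deg G_{j_i}$. If $\beta$ is a root of $G$, then $\|j_ie_\beta\|\ge2M$ for some $i$ by \eqref{eq:three}, so $\Pi_i(\beta)=0$ by Lemma~\ref{lem:detect}. Thus every irreducible factor of $G$ is examined in step (2). For every factor examined there, Theorem~\ref{thm:vote} (1) gives $\|j_ie_\beta-f_i\|<M$ for all $i$. So $e_\beta$ solves the inequalities in step (3), and by \eqref{eq:three} it is the only solution. Hence step (4) adds $G$ to the list.
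\end{proof}

\begin{cor}\label{cor:order}
Let $q$ be prime and let $\psi$ be a multiplicative character of $\F$ of order $m\ge2$, with $\psi(0)=0$. Given $r:\F\to\psi(\F)$, one can find in polynomial time all monic $g\in\F[X]$ with at most $d$ distinct roots in $\Fb$, each of multiplicity less than $m$, such that
\[
\dist(r,\psi\circ g)\le\frac q4-\frac{d+2}{2}\sqrt q .
\]
\end{cor}
\begin{proof}
The functions $\psi$ and $\alpha\mapsto\alpha^{(q-1)/m}$ have the same fibers. After relabeling values, $\psi\circ g$ is therefore the table of values of the admissible polynomial $g^{(q-1)/m}$. Apply Theorem~\ref{thm:prime} and factor the output.
\end{proof}

\section{Zeros of high multiplicity of pseudopolynomials}\label{s:zeros}

In this section $c$, $k$ and $M$ denote arbitrary positive integers. A polynomial $A\in\F[X]$ has \emph{pseudodegree} less than $k$ if $A=\sum_iA_i\Lambda^i$ with $\deg A_i<k$ for all $i$.

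One might hope to avoid voting by proving that jets impose nearly independent conditions on pseudopolynomials. Kopparty \cite[Section 5.3]{Kopparty} bounds, for prime $q$, the number of zeros in $\F$ of multiplicity at least $M$ of a nonzero polynomial of degree less than $cq$ and pseudodegree less than $k$ by $2ck/M$. He suggests that there may be a bound much closer to $ck/M$, the value predicted by counting parameters, and asks whether primality is needed. We show that the factor $2$ is sharp and that primality cannot be dropped.

\begin{prop}
Consider nonzero $A\in\F_q[X]$ of degree less than $cq$ and pseudodegree less than $k$, where $c<M$, and let $Z$ be the number of zeros of $A$ in $\F_q$ of multiplicity at least $M$.
\begin{enumerate}
\item For every $\varepsilon>0$ there are examples with $q$ prime and $Z\ge(2-\varepsilon)ck/M$.
\item If $q=Q^2$, there is an example with $Z=Q$ and $ck/M<3$.
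\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose integers $s\ge c\ge2$ and a prime $q>s+c$ with $q\equiv1\pmod s$. Put $k=s+c$ and $M=2c-1$. The $2c$ monomials
\[
X^{as+i}\,(X^q)^{c-1-i}=X^{as+i}(X+\Lambda)^{c-1-i},\qquad a\in\{0,1\},\quad 0\le i<c,
\]
are distinct, and they have degree less than $cq$ and pseudodegree less than $k$. Some nonzero linear combination $A$ of them vanishes to order at least $M$ at $1$. All the exponents are congruent to $c-1$ modulo $s$, so $A(\zeta X)=\zeta^{c-1}A(X)$ for every $s$th root of unity $\zeta$. Hence $Z\ge s$, and
\[
\frac{Z}{ck/M}\ge\frac{2c-1}{c}\cdot\frac{s}{s+c}.
\]
The right side tends to $2$ when $c$ and $s/c$ tend to infinity.

(2) Take $A=(X-X^Q)^Q=(X^Q-X)-\Lambda$, with $c=2$, $k=Q+1$ and $M=Q$.
\end{proof}

\section{Concluding remarks and open problems}\label{s:open}

We end with three problems which our argument does not reach. The first concerns list decoding. By \eqref{eq:weil} and the Johnson bound, when $d=o(\sqrt q)$ only boundedly many codewords $\chi\circ g$ lie within distance $(1/2-\varepsilon)q$ of a given word. A majority vote singles out one codeword, so a different idea seems to be required.

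\begin{question}
For fixed $\varepsilon>0$ and $d=o(\sqrt q)$, can all monic squarefree $g$ of degree at most $d$ with $\dist(r,\chi\circ g)\le(1/2-\varepsilon)q$ be found in polynomial time?
\end{question}

The constant $1/4$ in Theorem~\ref{thm:prime} is the limit of unique decoding, because that theorem includes the quadratic case. For a character of fixed prime order $m>2$, however, the relative distance is close to $1-1/m$.

\begin{question}
For a character of prime order $m$, can the constant $1/4$ in Corollary~\ref{cor:order} be replaced by $(m-1)/(2m)$?
\end{question}

Finally, primality enters the proof of Theorem~\ref{thm:prime} only through Lemma~\ref{lem:vandermonde}, whose analogue for exponents modulo a prime power is false.

\begin{question}
Does Theorem~\ref{thm:prime} hold over every finite field?
\end{question}

\appendix

\section{Linear independence of truncated binomial series}

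We prove here the two standard facts used in Theorem~\ref{thm:vote}. The parameters are those of Section~\ref{s:jets}, and $\cA=\Fb[z]/(z^M)$, $w=1+z$ and $H_e$ are as in Section~\ref{s:voting}.

\begin{lem}\label{lem:vandermonde}
If $q$ is prime and the integers $n_1,\dots,n_M$ are distinct modulo $q$, then $w^{n_1},\dots,w^{n_M}$ are linearly independent in $\cA$.
\end{lem}
\begin{proof}
Since $w^q=1$ we may assume $0\le n_i<q$. A linear relation gives a polynomial $\sum_ia_iw^{n_i}$ divisible by $(w-1)^M$. Applying $(w\frac{d}{dw})^j$ and evaluating at $w=1$ yields $\sum_ia_in_i^j=0$ for $0\le j<M$. This is a Vandermonde system with distinct nodes, so all $a_i$ vanish.
\end{proof}

\begin{lem}\label{lem:sqrt}
For every odd $q$ we have $H_0\cap H_k=0$.
\end{lem}
\begin{proof}
Suppose $P=w^{-k}Q$ in $\cA$, where $P,Q\in\Fb[z]$ have degree less than $c$. Since $w^{-2k}=w^{1-q}=w$, squaring gives $P^2\equiv(1+z)Q^2\pmod{z^M}$. Both sides have degree less than $2c\le M$, so they are equal. Comparing the parities of their degrees shows that $P=Q=0$.
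\end{proof}

\end{document}
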